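\documentclass{amsart}

\usepackage{amssymb,amsmath,amsthm}

\newcommand{\cc}{\mathbb{C}}
\newcommand{\qq}{\mathbb{Q}}
\newcommand{\zz}{\mathbb{Z}}
\newcommand{\pp}{\mathbb{P}}
\newcommand{\gm}{\mathbb{G}_m}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\VV}{\mathcal{V}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\dv}{div}

\newtheorem{te}{Theorem}[section]
\newtheorem{p}[te]{Proposition}
\newtheorem{lem}[te]{Lemma}
\newtheorem{co}[te]{Corollary}
\theoremstyle{definition}
\newtheorem{defin}[te]{Definition}
\newtheorem{pr}[te]{Problem}
\newtheorem{ob}[te]{Remark}

\title[K-stability in products of projective spaces]{K-stability of complete intersections in products of projective spaces}
\author{Claude}
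\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that a general complete intersection in $\pp^{n_1}\times\cdots\times\pp^{n_k}$ of multidegrees $(d_{j1},\ldots,d_{jk})$, with $\sum_jd_{jl}\le n_l$ for all $l$, admits a K\"ahler--Einstein metric whenever no $d_{jl}$ equals~$1$. It is K-stable once its obvious projective space and quadric factors are split off. The case $k=1$ is due to Campo, DeVleming and Duarte Guerreiro \cite{CDG26}.

Partial degrees equal to $1$ cannot be allowed in general. For hypersurfaces we allow them on the factors of smallest dimension. Thus a general hypersurface in $(\pp^n)^k$ with partial degrees at most $n$ is K\"ahler--Einstein.
\end{abstract}

\maketitle

\section{Introduction}

Let $Y:=\pp^{n_1}\times\cdots\times\pp^{n_k}$ over $\cc$, with homogeneous coordinates $x_i$ indexed by $I=I_1\sqcup\cdots\sqcup I_k$, where $|I_l|=n_l+1$. Let $f_1,\ldots,f_c$ be polynomials of nonzero multidegrees $d_j=(d_{j1},\ldots,d_{jk})$, cutting out a complete intersection $X\subset Y$. We call $X$ a \emph{Fano complete intersection} if
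\begin{equation}\label{fano}
\iota_l:=n_l+1-\sum_{j=1}^cd_{jl}>0\qquad\text{for all }l.
\end{equation}
In this case $-K_X=\OO_X(\iota_1,\ldots,\iota_k)$ is ample. We study the following question.

\begin{pr}\label{problem}
Does a general Fano complete intersection in $Y$ admit a K\"ahler--Einstein metric? Is it K-stable?
\end{pr}

For $k=1$ this was asked by Xu and Zhuang \cite[Problem~8]{XZ26}. For $k\ge2$ some hypothesis is needed, since the blow-up of $\pp^2$ at a point is a divisor of bidegree $(1,1)$ in $\pp^1\times\pp^2$. Our main result, theorem~\ref{main}, says that a metric can fail to exist only if some equation is linear on some factor. The dimension, the codimension and the number of factors are arbitrary.

A Fano manifold is K\"ahler--Einstein if and only if it is K-polystable \cite{CDS15,Tia15,Ber16}. We test K-polystability on valuations. Let $W$ be a normal projective variety and $\Delta$ an effective $\qq$-divisor such that $L:=-(K_W+\Delta)$ is ample. The pair is \emph{log Fano} if it is also klt. For a divisorial valuation $v$, put
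\[\beta_\Delta(v):=A_{W,\Delta}(v)-S_L(v).\]
Here $A$ is the log discrepancy. The number $S_L(v)>0$ is the limit of $\frac1m$ times the mean value of $v$ on a basis of $H^0(W,mL)$ adapted to the filtration by~$v$ \cite{BJ20}. The results we quote from the theory of K-stability are collected here.

\begin{p}\label{known}
Let $(W,\Delta)$ be a log Fano pair.
\begin{enumerate}
\item[(a)] It is K-semistable if and only if $\beta_\Delta\ge0$, and K-stable if and only if $\beta_\Delta>0$. It is K-polystable if and only if $\beta_\Delta\ge0$ and every $v$ with $\beta_\Delta(v)=0$ is a multiple of the weight valuation of a one-parameter subgroup of $\Aut(W,\Delta)$ \cite{Fuj19,Li17,BX19}. If a torus acts on the pair, invariant valuations suffice to test semistability and polystability \cite{LWX21,Zhu21}.
\item[(b)] K-semistability and K-stability are Zariski open in $\qq$-Gorenstein families of log Fano pairs \cite{BLX22}.
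\item[(c)] If $(W',\Delta')\to(W,\Delta)$ is a crepant finite Galois morphism of log Fano pairs, then one pair is K-semistable, or K-polystable, if and only if the other is \cite[Theorem~1.2]{LZ22}.
\item[(d)] If the pair is K-polystable, its automorphism group is reductive, and this group is finite if and only if the pair is K-stable \cite{ABHX20,BX19}.
\item[(e)] A toric pair is K-semistable if the polytope of $-(K_W+\Delta)$ has its barycentre at the origin \cite{BB13,Ber16}.
\item[(f)] The stack of K-semistable Fano varieties of given dimension and volume is of finite type and has a good moduli space. Its closed points are the K-polystable varieties \cite{ABHX20,BLX22}.
\end{enumerate}
\end{p}

For fixed $W$ and $L$, the number $\beta_\Delta(v)$ is an affine function of $\Delta$. So a convex combination of $\qq$-linearly equivalent K-semistable boundaries is K-semistable. We refer to this familiar fact as \emph{convexity}; compare \cite[Proposition~2.13]{ADL24}.

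\smallskip

The case $k=1$ of problem~\ref{problem} was solved in \cite{CDG26}, together with certain weighted complete intersections. The proof there is an induction on cyclic covers, in which one variable occurs only as a pure power. An equation involving two factors contains no pure power, and our argument is a different one. For $k\ge2$, the general members are understood up to dimension three \cite{ACC23}, and Cable \cite{Cab19} found K\"ahler--Einstein divisors of bidegrees $(1,2)$ and $(1,3)$ in $\pp^3\times\pp^3$. Apart from products and homogeneous spaces, we know of no earlier result for $k\ge2$ in arbitrary dimension.

Dividing by a diagonal group of roots of unity is the method of Arezzo, Ghigi and Pirola \cite{AGP06}. For Fermat hypersurfaces it leads to the hyperplane arrangements studied by Fujita \cite{Fuj21}; see also \cite{Zhu21}. The use of a torus quotient in lemma~\ref{model} follows an idea of S\"uss \cite{Sus13} and Cable.

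The paper is arranged as follows. Section~\ref{linear} deals with hypersurfaces that are linear on a factor of smallest dimension. Section~\ref{tools} introduces the quotients and toric pairs needed for complete intersections, and section~\ref{general} proves the main theorem. The last two sections do not depend on section~\ref{linear}, except for the final corollary and remark.

The method is the same throughout. If the equations involve only powers $x_i^{e_i}$, then $X$ is a cover of a pair whose boundary lies on the coordinate hyperplanes. We specialize the equations to a few monomials in disjoint variables, so that stability reduces to counting monomials. The special variety is usually unstable for the given boundary. It becomes semistable after we move weight from some hyperplanes to others, and the condition $e_i\ge2$ keeps the new boundary effective. By openness, the general variety is then semistable for all the boundaries obtained from different choices of monomials. The original boundary is an average of these.

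\section{K-stable hypersurfaces with a linear factor}\label{linear}

In this section $c=1$, $k\ge2$, and the multidegree is written $(d_1,\ldots,d_k)$, with $1\le d_l\le n_l$. Let $r:=\min_ln_l$. Call $l$ \emph{small} if $n_l=r$, and \emph{large} otherwise. We assume that
\begin{equation}\label{hyp}
d_1=1,\qquad\text{and}\qquad d_l\ge2\ \text{ for every large }l.
\end{equation}
Take coordinates $z_{l,a}$, $0\le a\le n_l$, on a second copy of $Y$, and set
\[M_a:=\prod_{l=1}^kz_{l,a}\quad(0\le a\le r),\qquad W:=\{M_0+\cdots+M_r=0\}.\]
The ring $R:=\cc[z]/(\sum M_a)$ is a normal domain, by the Jacobian criterion. Let $L:=\OO_W(s)$, where $s_l:=(n_l+1)/d_l-1>0$. Note that $s_1=n_1=r$.

\begin{lem}\label{model}
There are rational numbers $g_{l,a}>0$, with $\sum_ag_{l,a}=(n_l+1)/d_l$, such that $W$ is K-polystable with the boundary
\[\Delta_0:=\sum_{l,a}(1-g_{l,a})\dv z_{l,a}.\]
For small $l$ they all equal $1/d_l$. For large $l$ they are less than $1$ and not all equal.
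\end{lem}

\begin{proof}
Put $\kappa:=(\sum_ln_l/s_l)^{-1}$, so that $0<\kappa<1$, and define
\[\theta_l:=\frac{s_l+\kappa}{n_l+1}<\frac1{d_l},\qquad
g_{l,a}:=\begin{cases}\theta_l+\frac{1-\kappa}{r+1}&\text{if }a\le r,\\ \theta_l&\text{if }a>r.\end{cases}\]
These numbers have the stated numerical properties, and $-(K_W+\Delta_0)=L$.

Let $T$ be the subtorus of the big torus of $Y$ on which all the $M_a/M_0$ equal~$1$. Let
\[B:=\cc[M_0,\ldots,M_r]/\big(\textstyle\sum M_a\big),\qquad \Pi:=\Proj B\cong\pp^{r-1}.\]
Then $T$ acts on $(W,\Delta_0)$, and $W$ is equivariantly birational to $\Pi\times T$. The weight spaces of $T$ in $R_{ms}$ are the spaces $z^\alpha B_p$, where $z^\alpha$ is a monomial divisible by none of the $M_a$. We first find the mean values of $\alpha$ and $p$, each weight space being counted with its dimension.

The monomials not divisible by $M_0$ form a basis of $R_{ms}$. As $m\to\infty$, the proportion of them that omit $z_{l,0}$ tends to $\kappa n_l/s_l$, and those omitting two such variables are negligible. Hence, after dividing by $m$, the mean exponent of $z_{l,a}$ tends to
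\[\frac{\kappa n_l}{s_l}\cdot\frac{s_l}{n_l}+\Big(1-\frac{\kappa n_l}{s_l}\Big)\frac{s_l}{n_l+1}=\theta_l\]
for $a\ge1$, and to $\theta_l-\kappa$ for $a=0$. This basis consists of the products of the $z^\alpha$ with the monomials in $M_1,\ldots,M_r$. Moreover, the distribution of $\alpha$ is symmetric in the indices $0,\ldots,r$. So the limiting means of $\alpha/m$ and $p/m$ are
\[\bar\alpha_{l,a}=\theta_l-\kappa\quad(a\le r),\qquad\bar\alpha_{l,a}=\theta_l\quad(a>r),\qquad\bar p=r\kappa.\]

Let $v$ be a $T$-invariant divisorial valuation on $W$. Its restriction $\bar v$ to $\cc(\Pi)$ is divisorial or trivial. In the trivial case all the invariants of $\bar v$ below are zero. If $\mu:=\min_av(M_a)$, then $v(b)=p\mu+\bar v(b)$ for $b\in B_p$. The filtration by $v$ is compatible with the weight decomposition, so
\begin{equation}\label{S}
S_L(v)=\sum_{l,a}\bar\alpha_{l,a}v(z_{l,a})+r\kappa\big(\mu+S_{\OO(1)}(\bar v)\big).
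\end{equation}

Next, let $\Omega$ be the residue along $W$ of the invariant volume form of the big torus, multiplied by $M_0/\sum M_a$. Its divisor is $\dv M_0-\sum\dv z_{l,a}$. On $\Pi\times T$ it is the product of an invariant form on $T$ and a form $\Omega_\Pi$ with divisor $-\sum_{a\ge1}\dv M_a$. The log discrepancy of $v$ with respect to $-\dv\Omega$ is at least that of $\bar v$ with respect to $-\dv\Omega_\Pi$. To see this, extract the divisor of $\bar v$ on a smooth model of $\Pi$, multiply by a smooth toric compactification of $T$, and use that reduced simple normal crossing divisors are log canonical. As $v(M_0)=\mu+\bar v(M_0)$, this inequality reads
\begin{equation}\label{A}
A_W(v)\ge\sum_{l,a}v(z_{l,a})-\mu+A_\Pi(\bar v)-\sum_{a=0}^r\bar v(M_a).
\end{equation}

The difference $g_{l,a}-\bar\alpha_{l,a}$ is $(1+r\kappa)/(r+1)$ for $a\le r$, and zero otherwise. When we combine (\ref{S}) and (\ref{A}), the terms in $\mu$ therefore cancel, leaving
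\[\beta_{\Delta_0}(v)\ge A_\Pi(\bar v)-\frac{r(1-\kappa)}{r+1}\sum_a\bar v(M_a)-r\kappa S_{\OO(1)}(\bar v).\]
Since $\pp^{r-1}$ is K-semistable, $rS_{\OO(1)}(\bar v)\le A_\Pi(\bar v)$. Since the hyperplanes $M_a=0$ have normal crossings, $\sum_a\bar v(M_a)\le A_\Pi(\bar v)$. Thus
\[\beta_{\Delta_0}(v)\ge\frac{1-\kappa}{r+1}A_\Pi(\bar v)\ge0.\]
Applied on an equivariant log resolution, this shows that the pair is klt. If $\beta_{\Delta_0}(v)=0$, then $\bar v$ is trivial, so $v$ comes from a one-parameter subgroup of $T$. Proposition~\ref{known}(a) finishes the proof.
\end{proof}

For each large $l$, let $y_{l,0},\ldots,y_{l,n_l}$ be a general basis of linear forms on the $l$th factor. For small $l$, let $y_{l,a}:=z_{l,a}$.

\begin{lem}\label{average}
With the boundary $\Delta:=\sum(1-1/d_l)\dv y_{l,a}$, the variety $W$ is K-polystable.
\end{lem}

\begin{proof}
For a permutation $\sigma$ of the coordinates within each large factor, put $\Delta_\sigma:=\sum(1-g_{l,\sigma(a)})\dv y_{l,a}$. A special choice of the bases turns $\Delta_\sigma$ into $\Delta_0$, so every $(W,\Delta_\sigma)$ is K-semistable by openness. The mean of the $\Delta_\sigma$ is $\Delta$, so $(W,\Delta)$ is K-semistable.

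Suppose $\beta_\Delta(v)=0$. Then $\beta_{\Delta_\sigma}(v)=0$ for all $\sigma$. For large $l$ the $g_{l,a}$ are not all equal, so comparing permutations that differ by a transposition shows that $v(y_{l,a})$ does not depend on~$a$. These forms have no common zero, hence $v(y_{l,a})=0$. It follows that
\[0\le\beta_{\Delta_0}(v)=-\sum_{l\text{ large}}\sum_a(1-g_{l,a})v(z_{l,a}).\]
So $\beta_{\Delta_0}(v)=0$, and $v(z_{l,a})=0$ for large $l$. By lemma~\ref{model}, $v$ comes from a one-parameter subgroup $\lambda$ of $\Aut(W,\Delta_0)$.

This subgroup preserves each component of $\Delta_0$. For large $l$, the function $z_{l,a}/z_{l,0}$ is therefore an eigenfunction of $\lambda$, and its weight is zero because $v$ vanishes on it. Hence $\lambda$ preserves the divisors $\dv y_{l,a}$ for large $l$, and lies in $\Aut(W,\Delta)$.
\end{proof}

K-polystability is not an open condition, so one more step is needed to reach the general hypersurface.

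\begin{te}\label{hyper}
Under assumption (\ref{hyp}), a general hypersurface of multidegree $(d_1,\ldots,d_k)$ in $Y$ is K-polystable. It is K-stable, except for bidegree $(1,1)$ in $\pp^r\times\pp^r$ and tridegree $(1,1,1)$ in $(\pp^1)^3$.
\end{te}

\begin{proof}
The two exceptions are a flag manifold and the del Pezzo surface of degree~$6$, which are K\"ahler--Einstein. We exclude them from now on. Let
\[V:=\bigotimes_lS^{d_l}\cc^{n_l+1},\qquad\Gamma:=\prod_l\mathrm{SL}(n_l+1).\]

\noindent{\sc Step 1:} \emph{One K-polystable hypersurface.} Let $X_0$ be the preimage of $W$ under the map $y_{l,a}=x_{l,a}^{d_l}$. The divisor $\sum_{d_l\ge2}\sum_a\dv y_{l,a}$ on $W$ is reduced. For the large factors this follows from Bertini's theorem. If $l$ is small and $d_l\ge2$, then $r\ge2$, and the $\dv z_{l,a}$ are distinct prime divisors because $\sum_{b\ne a}M_b$ is irreducible. Hence the ample hypersurface $X_0$ is normal, and $X_0\to(W,\Delta)$ is a crepant Galois cover. By lemma~\ref{average}, $X_0$ is K-polystable.

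Its equation is
\[f_0=\sum_{a=0}^r\prod_lh_{l,a},\qquad h_{l,a}=\sum_bC^l_{ab}x_{l,b}^{d_l},\]
where the matrix $C^l$ is the identity for small $l$ and is general for large $l$. We claim that $f_0$ is $\Gamma$-semistable. By openness it suffices to check this when $C^l$ is the unitary Fourier matrix for each large $l$. Then $h_{l,0},\ldots,h_{l,r}$ are orthonormal for the standard Hermitian product. For $\xi\in\mathfrak{gl}(n_l+1)$ we get $\langle\xi f_0,f_0\rangle=\sum_a\langle\xi h_{l,a},h_{l,a}\rangle$. This is zero on the off-diagonal matrix units and has the same value on all the diagonal ones. So it vanishes on $\Lie\Gamma$, and the orbit of $f_0$ is closed by the Kempf--Ness theorem \cite{KN79}.

\medskip
\noindent{\sc Step 2:} \emph{A general $f\in V$ is $\Gamma$-stable.} For a representation of a semisimple group with finite generic stabilizer, the generic orbit is closed \cite{Pop70}. The generic stabilizer is finite if, on each simple factor, the ratio of the trace form to the Killing form exceeds~$1$ \cite{AVE67}. On the $l$th factor this ratio is
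\[\frac1{2(n_l+1)}\binom{n_l+1+d_l}{n_l+2}\prod_{l'\ne l}\binom{n_{l'}+d_{l'}}{d_{l'}}.\]
It exceeds $1$ if $d_l\ge2$. If $d_l=1$, then $n_l=r$, and we need the product to exceed $2(r+1)$. Each of its terms is at least $r+1$. A term with $d_{l'}\ge2$ is at least $2(r+1)$, with equality only for $r=n_{l'}=d_{l'}=2$. So, besides the excluded cases, only bidegree $(1,2)$ in $\pp^2\times\pp^2$ remains. There $f$ is a general net of conics. Its stabilizer is finite, because the discriminant is a smooth cubic and only finitely many projectivities preserve every conic of the net.

\medskip
\noindent{\sc Step 3:} \emph{Conclusion.} Let $U\subset\pp(V)$ be the open set of $\Gamma$-semistable forms $f$ whose zero locus $X_f$ is K-semistable. It contains $f_0$. Since $k\ge2$ and $1\le d_l\le n_l$, the K\"unneth formula shows that $T_Y(-X_f)$ has no cohomology. The conormal sequence then gives an exact sequence
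\[0\to H^0(T_{X_f})\to\Lie\Gamma\to V/\langle f\rangle\to\Ext^1(\Omega^1_{X_f},\OO_{X_f})\to0.\]
Therefore the map from $[U/\Gamma]$ to the stack of proposition~\ref{known}(f) is \'etale. In particular it is open, and $F_f:=\{g\in U:X_g\cong X_f\}$ is a finite union of orbits. The non-stable locus is nowhere dense in $U$, and by \'etaleness so is the union of the sets $F_g$ meeting it. For general $f$, the set $F_f$ thus consists of finitely many stable orbits, and is closed in $U$.

The map from the stack to its good moduli space is closed. Each of its fibres has a unique closed point, which lies in the closure of every other point of the fibre. As $X_0$ is a closed point, its whole fibre lies in the image of $U$. The same then holds for the fibre of $X_f$, for general $f$. So the K-polystable degeneration of $X_f$ is $X_{f'}$ for some $f'\in U$. By openness of the map, $f'$ lies in the closure of $F_f$, hence in $F_f$. This proves that $X_f$ is K-polystable. The exact sequence gives $H^0(T_{X_f})=0$, so it is K-stable.
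\end{proof}

\section{Some tools for complete intersections}\label{tools}

We return to the notation of the introduction. For $e\in\zz_{>0}^I$, put $z_i:=x_i^{e_i}$, and let $\Lambda_e:=\cc[z_i:i\in I]$, with the $\zz^k$-grading inherited from $\cc[x]$. It is the ring of invariants of $G_e:=\prod_i\mu_{e_i}$. The quotient $Y_e:=Y/G_e$ is a product of weighted projective spaces.

\begin{defin}
A tuple $f=(f_1,\ldots,f_c)$, with $f_j\in(\Lambda_e)_{d_j}$, is \emph{$e$-admissible} if $R:=\Lambda_e/(f)$ is a normal domain of dimension $|I|-c$ in which no $z_i$ is zero. We write $W_e(f)\subset Y_e$ for the normal projective variety it defines.
\end{defin}

Admissibility is an open condition on $f$. Indeed, the schemes $\Spec R$ are cones, and they form a flat family where they have the expected dimension.

Let $H_i:=\frac1m\dv(x_i^m)$ on $W=W_e(f)$, for $m$ sufficiently divisible. Let $\omega_e$ be an invariant volume form on the torus of $Y_e$, and choose monomials $x^{u_j}\in(\Lambda_e)_{d_j}$. For $\gamma\in\qq^I$ we define
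\begin{equation}\label{boundary}
\Omega:=\Res_W\frac{\omega_e}{\prod_j(f_j/x^{u_j})},\qquad
\Delta_\gamma:=-\dv\Omega-\sum_{i\in I}\Big(\gamma_i-\sum_ju_{ji}\Big)H_i.
\end{equation}
The divisor $\Delta_\gamma$ does not depend on the $u_j$, and it is affine in $\gamma$. We have
\[-(K_W+\Delta_\gamma)\sim_\qq\OO_W\big(t(\gamma)\big),\qquad t_l(\gamma):=\sum_{i\in I_l}\gamma_i-\sum_jd_{jl}.\]
We only consider $\gamma$ for which all the $t_l(\gamma)$ are positive. The vector $\one=(1,\ldots,1)$ has $t(\one)=\iota$.

\begin{lem}\label{pairs}
Let $f$ be $e$-admissible.
\begin{enumerate}
\item[(a)] If $\gamma_i\le e_i$ for all $i$, then $\Delta_\gamma$ is effective. If $e=\gamma=\one$, then $\Delta_\gamma=0$.
\item[(b)] If $e_i$ divides $e'_i$ for all $i$, and $f$ is also $e'$-admissible, then the morphism $(W_e(f),\Delta_\gamma)\to(W_{e'}(f),\Delta_\gamma)$ is Galois and crepant.
\item[(c)] If $\gamma_i\le e_i$ for all $i$, then K-semistability and K-stability of $(W_e(f),\Delta_\gamma)$ are open conditions on $f$.
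\end{enumerate}
\end{lem}

\begin{proof}
(a) Choose $i_l\in I_l$ for each $l$, and let $Z\subset\Spec R$ be given by $z_{i_l}=1$ for all $l$. The action map $\gm^k\times Z\to\Spec R$ is \'etale, so $Z$ is a normal complete intersection. It is a finite cover of the open subset of $W$ where all the $x_{i_l}$ are nonzero. By adjunction, the crepant pullback of $\Delta_\gamma$ to $Z$ is
\[\sum_i(1-\gamma_i/e_i)\dv z_i.\]
The ordinary pullback of $\Delta_\gamma$ is the sum of this divisor and the ramification divisor, so it is effective. For $e=\one$ the cover is an isomorphism.

(b) The morphism is the quotient by $G_{e'}/G_e$, and $\omega_{e'}$ pulls back to a constant multiple of $\omega_e$.

(c) The varieties $W_e(f)$ form a flat projective family with normal fibres over the smooth variety of admissible tuples. With the relative residue, formula (\ref{boundary}) defines a divisor on the total space which contains no fibre. It restricts to $\Delta_\gamma$ on each fibre, as one checks on the smooth locus of the family. Its sum with the relative canonical divisor is $\qq$-Cartier by construction. In such a family the klt condition is open, and proposition~\ref{known}(b) applies.
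\end{proof}

From here until theorem~\ref{main} we assume that no $d_{jl}$ equals $1$, and that
\[J_l:=\{j:d_{jl}>0\}\]
is nonempty for every $l$. We put $c_l:=|J_l|$. A double index $jl$ will always have $j\in J_l$.

Fix $t\in\qq_{>0}^k$. Consider the maps $\varphi$ that assign to each $j\in\{1,\ldots,c\}$ a factor $\varphi(j)$ with $d_{j\varphi(j)}>0$. Write $\varphi_l:=|\varphi^{-1}(l)|$, which is at most $c_l$, and set
\[w(\varphi):=\prod_jd_{j\varphi(j)}\prod_l\frac{t_l^{\,n_l-\varphi_l}}{(n_l-\varphi_l)!},\qquad \Sigma:=\sum_\varphi w(\varphi).\]
Let $\Sigma_j$ be the sum defined in the same way, with the same $t$, after deleting the $j$th equation. Define
\[\theta_l:=\frac1\Sigma\sum_\varphi\frac{w(\varphi)\,t_l}{n_l+1-\varphi_l},\qquad
\kappa_j:=\frac{\Sigma_j}\Sigma,\qquad b_{jl}:=\frac{(1-\kappa_j)d_{jl}}2.\]
These rational numbers depend continuously on $t$. Comparing terms, we find
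\begin{equation}\label{kappa}
\frac1\Sigma\sum_{\varphi(j)=l}\frac{w(\varphi)\,t_l}{n_l+1-\varphi_l}=\kappa_jd_{jl}.
\end{equation}
Summing over $j$ gives $(n_l+1)\theta_l-\sum_j\kappa_jd_{jl}=t_l$, that is,
\begin{equation}\label{degree}
(n_l+1)\theta_l+2\sum_jb_{jl}=t_l+\sum_jd_{jl}.
\end{equation}
Equation (\ref{kappa}) also gives $0<\kappa_jd_{jl}\le\theta_l\le t_l/(n_l+1-c_l)$. Since $\iota_l\le n_l+1-2c_l$, for $t$ close to $\iota$ we have
\begin{equation}\label{bounds}
0<\theta_l<1,\qquad d_{jl}-\theta_l\le2b_{jl}<d_{jl},\qquad\theta_l+b_{jl}<d_{jl}.
\end{equation}

\begin{defin}
A \emph{partition} is a decomposition $I_l=\bigsqcup_{j\in J_l}I_{jl}$, for every $l$, into blocks with at least two elements. Its exponent vector $e'$ has $e'_i:=d_{jl}$ for $i\in I_{jl}$. A \emph{marking} is a choice of two distinct elements $i(j,l)$ and $i'(j,l)$ in each block. The \emph{binomials} of a marking are
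\[f_j:=x^{u_j}-x^{u'_j},\qquad x^{u_j}:=\prod_lx_{i(j,l)}^{d_{jl}},\qquad x^{u'_j}:=\prod_lx_{i'(j,l)}^{d_{jl}}.\]
The \emph{vector} of a marking is the $\gamma\in\qq^I$ whose entries on $I_{jl}$ are $\theta_l+b_{jl}$ at the two marked elements and $\theta_l$ at the others.
\end{defin}

By (\ref{degree}), the vector of a marking has $t(\gamma)=t$. The numbers $\theta_l$ and $b_{jl}$ do not depend on the partition. This will let us average over different partitions.

\begin{lem}\label{toric}
Let $t$ be close to $\iota$. If $f$ and $\gamma$ are the binomials and the vector of a marking, then $f$ is $e'$-admissible and $(W_{e'}(f),\Delta_\gamma)$ is a K-semistable log Fano pair.
\end{lem}

\begin{proof}
In the variables $z_i=x_i^{e'_i}$, the $2c$ monomials of $f$ are squarefree and have disjoint supports. So $R=\Lambda_{e'}/(f)$ is a tensor product of normal hypersurface rings and a polynomial ring, and $f$ is admissible. The variety $W_{e'}(f)$ is toric, and $\Omega$ is an invariant volume form on its torus. The boundary $\Delta_\gamma$ is invariant, and it is effective by (\ref{bounds}).

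By (\ref{boundary}), for $m$ sufficiently divisible, the sections of $-m(K_W+\Delta_\gamma)$ are spanned by the characters $x^{\alpha-m(\gamma-\sum u_j)}$, where $x^\alpha\in(\Lambda_{e'})_{mt}$. We get a basis by keeping the $x^\alpha$ that are divisible by none of the $x^{u_j}$.

Such a monomial omits the variables $x_{i(j,\varphi(j))}$, $1\le j\le c$, for some $\varphi$. Those which do so for two different maps $\varphi$ are asymptotically negligible. For a given $\varphi$, there remain $n_l+1-\varphi_l$ variables in the $l$th factor. Every block keeps at least one variable, so the greatest common divisor of the remaining $e'_i$ in that factor does not depend on $\varphi$. The number of monomials belonging to $\varphi$ is therefore asymptotic to
\[C\,w(\varphi)\,m^{\sum n_l-c},\]
with $C$ independent of $\varphi$. On these monomials $\alpha/m$ becomes equidistributed in a product of simplices. The mean of $\alpha_i/m$ thus tends to $t_l/(n_l+1-\varphi_l)$ for each remaining $i\in I_l$.

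By (\ref{kappa}), the mean of $\alpha/m$ over the whole basis tends to $\theta-\sum_j\kappa_ju_j$, where $\theta\in\qq^I$ has entries $\theta_l$ on $I_l$. On the other hand, $\gamma=\theta+\sum_j\frac{1-\kappa_j}2(u_j+u'_j)$. The barycentre of the polytope is thus the class of
\[\theta-\sum_j\kappa_ju_j-\gamma+\sum_ju_j=\sum_j\frac{1-\kappa_j}2(u_j-u'_j).\]
This class is zero, as $x^{u_j-u'_j}=1$ on the torus. In particular the origin is interior to the polytope, so the pair is klt. Now apply proposition~\ref{known}(e).
\end{proof}

\section{K-stable complete intersections}\label{general}

We want to write $\one$ as an average of vectors of markings. With a single partition, this would require the block $I_{jl}$ to have
\[\nu_{jl}:=\frac{2b_{jl}}{1-\theta_l}\bigg|_{t=\iota}\]
elements. By (\ref{degree}) and (\ref{bounds}),
\[\sum_j\nu_{jl}=n_l+1,\qquad\nu_{jl}\ge\frac{d_{jl}-\theta_l}{1-\theta_l}>d_{jl}\ge2.\]
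These numbers need not be integers, so we let a few variables move between blocks.

Put $p_{jl}:=\lceil\nu_{jl}\rceil-1\ge2$, and fix disjoint subsets $P_{jl}\subset I_l$ with $|P_{jl}|=p_{jl}$. We call their elements, and the corresponding variables, \emph{private}. The other elements of $I_l$ are \emph{shared}. Their number is
\begin{equation}\label{shared}
h_l=\sum_j(\nu_{jl}-p_{jl}),\qquad\text{so that}\qquad1\le h_l\le c_l\quad\text{and}\quad n_l+1-h_l>\iota_l.
\end{equation}
In this section $e_i:=d_{jl}$ for $i\in P_{jl}$, and $e_i:=1$ for shared $i$. We write $\VV:=\bigoplus_j(\Lambda_e)_{d_j}$. If a marking uses two elements of each $P_{jl}$, its binomials lie in $\VV$ and are $e$-admissible. We call them \emph{private binomials}.

\begin{p}\label{semistable}
Let $\gamma\in\qq^I$ be sufficiently close to $\one$, with $\gamma_i=1$ for every shared $i$. Then $(W_e(f),\Delta_\gamma)$ is K-semistable for general $f\in\VV$.
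\end{p}

\begin{proof}
Take $\theta_l$ and $b_{jl}$ at $t=t(\gamma)$, and set
\[q_i:=\frac{\gamma_i-\theta_l}{b_{jl}}\quad(i\in P_{jl}),\qquad q_{jl}:=\frac{1-\theta_l}{b_{jl}},\qquad\eta_{jl}:=\frac{2-\sum_{i\in P_{jl}}q_i}{q_{jl}}.\]
For $\gamma=\one$ we have $q_i=q_{jl}=2/\nu_{jl}$ and $\eta_{jl}=\nu_{jl}-p_{jl}\in(0,1]$. So we may assume that $0<q_{jl}<1$ and $0<\eta_{jl}<2$. Equation (\ref{degree}) says that $2\sum_jb_{jl}=\sum_{i\in I_l}(\gamma_i-\theta_l)$, and this gives $\sum_j\eta_{jl}=h_l$. Thus $\eta$ belongs to the polytope
\[\Big\{(h_{jl}):0\le h_{jl}\le2,\ \sum_jh_{jl}=h_l\text{ for all }l\Big\},\]
whose vertices are integral.

For a point $h$ of this polytope and $i\in P_{jl}$, put
\[q_i^h:=\frac{2-h_{jl}q_{jl}}{p_{jl}}+\frac{h_{jl}}{\eta_{jl}}\Big(q_i-\frac1{p_{jl}}\sum_{i'\in P_{jl}}q_{i'}\Big),\qquad\gamma_i^h:=\theta_l+b_{jl}q_i^h.\]
For shared $i$, put $\gamma^h_i:=1$. The vector $\gamma^h$ is an affine function of $h$, and $\gamma^\eta=\gamma$. By convexity, it is enough to prove the following for each integral point $h$: we have $t(\gamma^h)=t$, and $(W_e(f),\Delta_{\gamma^h})$ is K-semistable for general $f\in\VV$.

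Fix such a point. We claim that $0\le q_i^h\le1$. If $h_{jl}=0$, then $q_i^h=2/p_{jl}$. If $h_{jl}$ is $1$ or $2$, then as $\gamma$ tends to $\one$ the first term of $q_i^h$ tends to a number strictly between $0$ and $1$, and the second term tends to zero. This proves the claim. By (\ref{bounds}) it follows that $\gamma_i^h\le e_i$ for all $i$.

Form a partition by adding $h_{jl}$ shared elements to $P_{jl}$, and let $e'$ be its exponent vector. Set $q_i^h:=q_{jl}$ on the added elements. Then $\gamma^h_i=\theta_l+b_{jl}q_i^h$ on the whole block $I_{jl}$, and $(q_i^h)_{i\in I_{jl}}$ lies in the hypersimplex
\[\Big\{q\in[0,1]^{I_{jl}}:\sum q_i=2\Big\}.\]
Its vertices are the indicator vectors of the two-element subsets. Hence $\gamma^h$ is a convex combination of vectors of markings of this partition. In particular $t(\gamma^h)=t$.

Let $f$ be a general element of $\VV':=\bigoplus_j(\Lambda_{e'})_{d_j}\subset\VV$. This space contains the binomials of every marking. By lemmas \ref{toric} and \ref{pairs}(c), $W_{e'}(f)$ is K-semistable for the boundaries given by all the markings. By convexity, $(W_{e'}(f),\Delta_{\gamma^h})$ is K-semistable.

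The space $\VV'$ contains private binomials, so $f$ is also $e$-admissible. The boundary $\Delta_{\gamma^h}$ on $W_e(f)$ is effective, because $\gamma_i^h\le e_i$. Lemma~\ref{pairs}(b) and proposition~\ref{known}(c) now show that $(W_e(f),\Delta_{\gamma^h})$ is K-semistable. By lemma~\ref{pairs}(c), the same holds for a general element of $\VV$.
\end{proof}

The freedom to vary $\gamma$ turns semistability into stability. We write $X_f\subset Y$ for the zero locus of $f$.

\begin{p}\label{stable}
A general $f\in\VV$ is $\one$-admissible, the pair $(W_e(f),\Delta_\one)$ is K-stable, and $X_f$ is K-polystable.
\end{p}

\begin{proof}
Let $Y^\circ\subset Y$ be the open set where, in every factor, either some shared variable is nonzero or all the private variables are nonzero. The linear systems $(\Lambda_e)_{d_j}$ have no base points on $Y^\circ$. By Bertini's theorem, applied to each coordinate stratum, $X_f\cap Y^\circ$ is smooth and the coordinate hyperplanes cut a simple normal crossing divisor on it.

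In $\cc^I$, the complement of the cone over $Y^\circ$ is contained in a union of subspaces $\{x_a=x_b=0\}$, with $a$ shared and $b$ private. For private binomials, every such sequence $(f_1,\ldots,f_c,x_a,x_b)$ is regular. The same then holds for general $f$. So $\cc[x]/(f)$ is a graded complete intersection which is regular in codimension one, and $f$ is $\one$-admissible.

The pair $(W_e(f),\Delta_\one)$ is K-semistable by proposition~\ref{semistable}. Write $S:=S_{\OO(\iota)}$. Let $E$ be the space of vectors $\zeta\in\qq^I$ that vanish on the shared elements and satisfy
\[\sum_{i\in I_l}\zeta_i=s(\zeta)\,\iota_l\qquad\text{for all }l,\]
for some $s(\zeta)\in\qq$. For $\zeta\in E$ we have $t(\one+\zeta)=(1+s(\zeta))\iota$. For small $\zeta$ it follows that
\[\beta_{\Delta_{\one+\zeta}}(v)=\beta_{\Delta_\one}(v)+\sum_i\zeta_iv(H_i)-s(\zeta)S(v).\]
Fix a basis of $E$ consisting of small vectors. For general $f$, the left-hand side is nonnegative for these finitely many vectors and their negatives.

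Suppose that $\beta_{\Delta_\one}(v)=0$. Then $\sum\zeta_iv(H_i)=s(\zeta)S(v)$ for all $\zeta\in E$. Taking $s(\zeta)=0$, we see that $v(H_i)$ has a common value $\rho_l\ge0$ on the private elements of $I_l$. Taking $s(\zeta)=1$, we get
\[S(v)=\sum_l\iota_l\rho_l.\]
In particular some $\rho_l$ is positive.

Extend $v$ to a valuation $\tilde v$ on $X_f$. If $\rho_l=0$, no private variable of the $l$th factor vanishes at the centre of $\tilde v$. If $\rho_l>0$ they all vanish there, so some shared variable does not. Hence the centre meets $Y^\circ$. The cover $X_f\to(W_e(f),\Delta_\one)$ is crepant, so the normal crossing property and (\ref{shared}) give
\[A_{W_e(f),\Delta_\one}(v)=A_{X_f}(\tilde v)\ge\sum_l(n_l+1-h_l)\rho_l>\sum_l\iota_l\rho_l=S(v).\]
This contradiction shows that the pair is K-stable. By proposition~\ref{known}(c), $X_f$ is K-polystable.
\end{proof}

We say that the $l$th factor carries an \emph{isolated quadric} if only one equation involves it, and this equation has degree $2$ on it and degree $0$ on all the other factors.

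\begin{lem}\label{finite}
If no factor carries an isolated quadric, then $\Aut(X_f)$ is finite for general $f\in\VV$.
\end{lem}

\begin{proof}
By the previous proof, $R=\cc[x]/(f)$ is normal, and the locus where all the variables of some factor vanish has codimension at least two in $\Spec R$. So the sections of $\OO_{X_f}(u)$ are $R_u$, for every $u\in\zz^k$. The identity component of $\Aut(X_f)$ acts trivially on the discrete Picard group, hence it acts linearly on each factor. Its Lie algebra is therefore
\[\mathfrak a(f):=\Big\{\xi\in\bigoplus_l\mathfrak{sl}(n_l+1):\xi f_j\in(f_1,\ldots,f_c)\text{ for all }j\Big\}.\]
Decompose it into eigenspaces $\mathfrak a_\chi(f)$ for $G_e$. The invariant part acts faithfully on the K-stable pair $(W_e(f),\Delta_\one)$, so it is zero.

Fix a character $\chi\ne1$. The vanishing of $\mathfrak a_\chi(f)$ is an open condition on regular sequences $f\in\VV$, so one example is enough. We shall take the $f_j$ in pairwise disjoint sets of variables. Let $\xi\in\mathfrak a_\chi(f)$. For $j'\ne j$, the polynomial $\xi f_j$ has degree at most one in the variables of $f_{j'}$, whereas $f_{j'}$ is homogeneous of degree at least two. So $\xi f_j$ is a scalar multiple of $f_j$. As $\chi\ne1$, we get $\xi f_j=0$. The matrix $\xi$ has zero diagonal, so when $f_j$ is a monomial this forces $\xi x_i=0$ for each variable $x_i$ dividing it.

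The $\chi$-eigenspace of $\bigoplus\mathfrak{sl}(n_l+1)$ lies in a single factor $l$, and is spanned by fields $x_a\partial_b$. Let $N$ be the set of variables moved by these fields. There are two possibilities:
\begin{itemize}
\item $N$ consists of two private variables $x_a,x_b$ with $e_a=e_b=2$;
\item $N$ consists of at most one private variable and some shared ones.
\end{itemize}
If every variable of $N$ divides one of the monomials $f_j$, then $\xi=0$. We start from monomials $f_j=\prod_{l'}x_{i(j,l')}^{d_{jl'}}$, with $i(j,l')\in P_{jl'}$, and adjust their $l$th factors.

\medskip
\noindent{\sc Case 1:} $c_l\ge2$. Two private variables in different blocks are covered by a suitable choice of the $i(j,l)$. Suppose that $a,b\in P_{jl}$ and $d_{jl}=2$. Then we use $x_a^2$ in $f_j$, and $x_b^2x_i^{d_{j'l}-2}$ in another equation $f_{j'}$, where $i$ is shared. In the second possibility, we cover the private variable by its own equation. The $h_l\le2(c_l-1)$ shared variables are covered by the other $c_l-1$ equations, with at most two in each.

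\medskip
\noindent{\sc Case 2:} $J_l=\{j\}$. Here $h_l=1$. If $d_{jl}\ge3$, then $N$ is a single variable $x_i$, and we use $x_i^{d_{jl}}$. If $d_{jl}=2$, then $\xi=\lambda x_b\partial_a+\lambda'x_a\partial_b$ for some fixed $a\ne b$. By hypothesis $f_j$ involves another factor. So we can take $f_j:=x_a^2M+x_b^2M'$, where $M\ne M'$ are monomials of $\Lambda_e$ in the variables of the sets $P_{jl'}$, $l'\ne l$. Then
\[0=\xi f_j=2x_ax_b(\lambda M+\lambda'M'),\]
and again $\xi=0$.
\end{proof}

We can now prove the main theorem.

\begin{te}\label{main}
Let $d_1,\ldots,d_c\in\zz_{\ge0}^k$ be nonzero multidegrees such that $d_{jl}\ne1$ for all $j,l$, and $\sum_jd_{jl}\le n_l$ for all $l$. Then a general complete intersection
\[X\subset\pp^{n_1}\times\cdots\times\pp^{n_k}\]
of these multidegrees is K-polystable and admits a K\"ahler--Einstein metric.

If every factor is involved in some equation and no factor carries an isolated quadric, then $X$ is K-stable.
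\end{te}

\begin{proof}
Assume first the hypotheses of the second statement. By proposition~\ref{stable} and lemma~\ref{finite}, there is a $\one$-admissible $f$ such that $X_f$ is K-polystable with finite automorphism group, hence K-stable. Lemma~\ref{pairs}(c), with $e=\gamma=\one$, shows that a general complete intersection is K-stable. It is smooth by Bertini's theorem, so it is K\"ahler--Einstein.

In general, $X$ is a product of projective spaces, smooth quadrics, and at most one complete intersection of the kind just treated. The product of their K\"ahler--Einstein metrics, normalized to the same Einstein constant, is K\"ahler--Einstein. Hence $X$ is K-polystable.
\end{proof}

Theorems \ref{hyper} and \ref{main} together give the following.

\begin{co}
The following manifolds admit K\"ahler--Einstein metrics:
\begin{enumerate}
\item[(a)] a general hypersurface in $(\pp^n)^k$ whose partial degrees lie between $1$ and $n$;
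\item[(b)] a general hypersurface of bidegree $(a,b)$ in $\pp^m\times\pp^n$, where $1\le a\le m\le n$ and $2\le b\le n$;
\item[(c)] the blow-up of $\pp^n$ along a general complete intersection of two hypersurfaces of degree $d$, where $2\le d\le n$.
\end{enumerate}
Those in (b) and (c) are K-stable.
\end{co}

\begin{proof}
Use theorem~\ref{main} if no partial degree equals $1$, and theorem~\ref{hyper} otherwise; the case of a hyperplane is trivial. The blow-up in (c) is a general hypersurface of bidegree $(1,d)$ in $\pp^1\times\pp^n$.
\end{proof}

\begin{ob}
We do not classify all the types with a partial degree equal to $1$. Among hypersurfaces of positive bidegree in $\pp^m\times\pp^n$, with $m\le n$, the corollary leaves out only bidegree $(a,1)$ with $m<n$. If $n\ge\binom{m+a}a$, some nonzero constant vector fields on $\cc^{n+1}$ annihilate the equation. Let $K$ be the space of all such fields. Then $\mathrm{Hom}(\cc^{n+1}/K,K)$ is a nontrivial normal unipotent subgroup of the connected automorphism group, so there is no K\"ahler--Einstein metric. For hypersurfaces in two factors satisfying (\ref{fano}), the only range left undecided is therefore bidegree $(a,1)$ with $m<n<\binom{m+a}a$.
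\end{ob}

\end{document}
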